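\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\K{{\mathcal K}}
\def\A{{\mathcal A}}
\def\eps{\varepsilon}

\begin{document}

\centerline{\large\bf Sharp asymptotics for the Derrida--Retaux free energy}
\centerline{\large\bf when the critical point vanishes}

\bigskip

{\leftskip=1truecm \rightskip=1truecm \small

\noindent{\slshape\bfseries Summary.} Hu and Shi proved that an initial tail of order $p\,x^\alpha m^{-x}$, $\alpha>-2$, gives the Derrida--Retaux model on a Galton--Watson tree a free energy $\exp(-p^{-1/(\alpha+2)+o(1)})$ as $p\downarrow0$. We show that for an arbitrary initial law, the free energy is governed by the norm of an explicit integral operator. This yields the exact constant in the exponential for all $\alpha>-2$. For regular integer-valued laws with $\alpha>-1$, we also find the polynomial prefactor, and so determine the free energy up to bounded factors.

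\medskip

\noindent{\slshape\bfseries Keywords.} Max-type recursive model, free energy, Galton--Watson tree, continued fraction.

\medskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60J80, 82B44.

}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The Derrida--Retaux model}

Let $\nu$ be a random variable with values in $\{1,2,\ldots\}$. We assume throughout that
\begin{equation}
 m:=\e(\nu)>1,\qquad \e(t^\nu)<\infty\ \hbox{ for some } t>1.
 \label{nu}
\end{equation}
Starting from an integrable $X_0\ge0$, define
$$
 X_{n+1}\ {\buildrel \mathrm{law}\over=}\ (X_{n,1}+\cdots+X_{n,\nu}-1)^+,
$$
the $X_{n,i}$ being copies of $X_n$, independent of each other and of $\nu$. The case $\nu=2$ is the toy model of depinning of Derrida and Retaux \cite{DR}. Its central quantity is the free energy
\begin{equation}
 F(X_0):=\lim_{n\to\infty}\downarrow\frac{\e(X_n)}{m^n}
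 =\lim_{n\to\infty}\uparrow\frac{\e(X_n)-\frac1{m-1}}{m^n}.
 \label{F}
\end{equation}
Fix an integrable random variable $Y_0>0$. When $X_0$ has law $(1-p)\delta_0+pP_{Y_0}$, we write $F_\infty(p):=F(X_0)$, and we let $p_c$ be the supremum of those $p\in[0,1]$ for which $F_\infty(p)=0$. For $\alpha>-2$, put $\chi:=\frac1{\alpha+2}$.

\medskip

\noindent{\bf Theorem A (Hu and Shi \cite{HS}).} {\it If $\alpha>-2$ and
\begin{equation}
 \p(Y_0\ge x)\asymp x^\alpha m^{-x},\qquad x\to\infty,
 \label{hyp}
\end{equation}
then $F_\infty(p)=\exp(-p^{-\chi+o(1)})$ as $p\downarrow0$.}

\medskip

Here $\asymp$ means that the ratio stays between two positive constants. Our aim is to remove the $o(1)$ and the hypothesis \eqref{hyp}.

\subsection{Main results}

Two parameters of $\nu$ will appear:
$$
 \gamma:=\frac1m\,\e\binom\nu2,\qquad \beta:=\frac1{m\gamma^2}\,\e\binom\nu3 .
$$
For $x\ge0$, let $\K_x$ be the integral operator with kernel ${\bf1}_{\{|s-t|<x\le s+t\}}$. For a measure $w$ on $(0,\infty)$ and $L>0$, let
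$$
 \Lambda_L(w):=\hbox{ the norm of }\int\K_x\,w(\mathrm dx)\hbox{ on }L^2(0,\tfrac L2).
$$
With $\mu(\mathrm dx):=m^x\,\p(Y_0\in\mathrm dx)$, define
$$
 N(p):=\sup\{L:\ \gamma p\,\Lambda_L(\mu)\le1\},\qquad
 \Phi_p(x):=m^{-x}+p\,\e[(Y_0-x)^+],
$$
and $\Phi_p(\infty):=0$. The first theorem makes no assumption on the tail of $Y_0$.

\begin{theorem}
\label{t:general}
For any $\eps\in(0,\frac12)$, there is $C<\infty$ such that for all small $p>0$,
$$
 \frac1C\,\Phi_p\Big((1+\eps)\,N((1-\eps)p)\Big)\le F_\infty(p)\le
 C\,\Phi_p\Big((1-\eps)\,N((1+\eps)p)\Big).
$$
\end{theorem}

Let $\Theta_\alpha:=\Lambda_1(x^\alpha\mathrm dx)$ be the top eigenvalue of the kernel $\int_{|s-t|}^{s+t}x^\alpha\d x$ on $L^2(0,\frac12)$. For $\alpha=0$ and $\alpha=1$ the kernels are $2\min\{s,t\}$ and $2st$, so $\Theta_0=\frac2{\pi^2}$ and $\Theta_1=\frac1{12}$. Write $U(x):=\e(Y_0m^{Y_0};\,Y_0\le x)$.

\begin{corollary}
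\label{c:main}
Let $\alpha>-2$ and $c_0>0$. The asymptotics below are for $p\downarrow0$.

{\rm(i)} $p_c>0$ if and only if $\e(Y_0m^{Y_0})<\infty$.

{\rm(ii)} Under \eqref{hyp}, $\log\frac1{F_\infty(p)}\asymp p^{-\chi}$.

{\rm(iii)} If $U(x)\sim c_0\chi\,x^{\alpha+2}$ as $x\to\infty$, then
$$
 F_\infty(p)=\exp\Big(-\frac{K+o(1)}{p^\chi}\Big),\qquad
 K:=\frac{\log m}{(\gamma c_0\Theta_\alpha)^\chi}.
$$

{\rm(iv)} If $U(x)\sim c_0\log x$ as $x\to\infty$, then $\log\log\frac1{F_\infty(p)}\sim\frac1{2\gamma c_0p}$.
\end{corollary}

Part (iii) applies if $\p(Y_0>x)\sim\frac{c_0}{\log m}x^\alpha m^{-x}$, and also if $Y_0$ is integer-valued with $\p(Y_0=k)\sim c_0k^\alpha m^{-k}$. In the second situation we can go further.

\begin{theorem}
\label{t:precise}
Let $\alpha>-2$. Assume that $Y_0$ is integer-valued and that $\p(Y_0=k)=c_0k^\alpha m^{-k}(1+O(\frac1k))$. Put
$$
 T:=(\gamma c_0\Theta_\alpha\,p)^{-\chi},\qquad
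 \kappa:=\frac{2(m+1)}{3(m-1)}+\frac{(1-\beta)(\ee^2-7)}2 .
$$
Then, as $p\downarrow0$,
$$
 \frac{\log(1/F_\infty(p))}{\log m}=T+\kappa\log T+O\Big(pT\sum_{1\le k\le T}k^\alpha\Big).
$$
For $\alpha>-1$ the error term is bounded, so that
$$
 F_\infty(p)\asymp p^{\,\kappa\chi\log m}\,\exp\Big(-\frac K{p^\chi}\Big).
$$
\end{theorem}

For example, if $\nu=2$ and $\p(Y_0=k)=2^{-k}$ for $k\ge1$, then
$$
 F_\infty(p)\asymp p^{(\ee^2-3)(\log2)/4}\;2^{-\pi/\sqrt p}.
$$
The error term is $O(\log\frac1p)$ for $\alpha=-1$ and $O(p^{1-\chi})$ for $-2<\alpha<-1$. In these cases it absorbs $\kappa\log T$, and we do not obtain the prefactor.

\subsection{About earlier work}

{\bf(a)} The proof in \cite{HS} gives $F_\infty(p)\le\exp(-c\,p^{-\chi})$, which is half of Corollary \ref{c:main}(ii). For deterministic $\nu$, part (i) is known from \cite{CEGM} and \cite{HS}. For random $\nu$ and integer-valued $Y_0$, its ``only if'' half follows from a criterion of Lotnikov and Kotova \cite{LK}. Part (iv) extends to random $\nu$ and real-valued $Y_0$ a theorem of Chen et al.\ \cite[Theorem 1.3]{CDDHLS}.

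{\bf(b)} When $p_c>0$, Derrida and Retaux conjectured that $\log F_\infty(p)$ is equivalent to a multiple of $(p-p_c)^{-1/2}$. The exponent was established in \cite{CDDHLS}, and the conjecture was proved for solvable families in \cite{HMP,AHM,Lyu}. Lyu \cite[Section 1]{Lyu} also reports a recent proof for the integer-valued model on a regular tree. None of these results is used here.

{\bf(c)} Several ideas are borrowed. The equation \eqref{pde} below and its exponential solutions come from \cite{DR}; see also \cite{CDDS}. Up to normalisation, \eqref{pde} is Simon's $A$-equation \cite{Simon}, and $\Lambda_L$ is modelled on the Gelfand--Levitan positivity condition by which Remling \cite{Remling} characterised $A$-functions. Lemma \ref{l:exact} is a matrix form of the classical step in a Jacobi continued fraction. The moment computation in Lemma \ref{l:sub} descends from \cite{CEGM}. Comparing two coupled systems by counting open paths, as in Section \ref{s:lb}, is an idea of \cite{CDDHLS}. The quantity $V-g^2/2$ in Section \ref{s:precise} is a first integral for the exponential solutions of \cite{DR}; a discrete version is used in \cite{Lyu}.

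\medskip

Section \ref{s:outline} outlines the argument, and Section \ref{s:prel} contains the tools. Theorem \ref{t:general} and its corollary are proved in Sections \ref{s:ub} and \ref{s:lb}, and Theorem \ref{t:precise} in Section \ref{s:precise}. Section \ref{s:final} lists open questions.

\section{The proofs: an outline}
\label{s:outline}

The {\it weighted law} of a random variable $X\ge0$ is the measure $\gamma m^x\,\p(X\in\mathrm dx)$ on $(0,\infty)$. Heuristically, as long as it is small, the weighted law of $X_n$ follows the equation
\begin{equation}
 \partial_tw=\partial_xw+w*w,\qquad x>0,
 \label{pde}
\end{equation}
and the free energy is about $m^{-L}$, where $L$ is the explosion time. The equation preserves the relation $\Lambda_{L-t}(w_t)=1$, which identifies $L$. Here is the rigorous statement.

\begin{proposition}
\label{p:main}
Let $\eps\in(0,\frac12)$. There are $\zeta>0$ and $C_\eps<\infty$, depending only on $\eps$ and the law of $\nu$, with the following property. Let $L\ge\frac1\zeta$, and let the weighted law $w$ of $X_0$ satisfy $w((0,\frac1\zeta])\le\zeta$.

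{\rm(i)} If $\Lambda_L(w)\le1-\eps$, then $F(X_0)\le m^{-(1-\eps)L}+C_\eps\,\e[(X_0-(1-\eps)L)^+]$.

{\rm(ii)} If $\Lambda_L(w)\ge1+\eps$, then $F(X_0)\ge m^{-(1+\eps)L}$.
\end{proposition}

We never pass to the limit equation. Instead we use a matrix version $\lambda_L$ of $\Lambda_L$, for which a simplified recursion preserves the value $1$ exactly. One step of the true recursion differs from the simplified one by a small error, and the work consists in summing these errors.

For Theorem \ref{t:precise}, we follow the length $\ell_n$ at which the norm equals $1$. Near the explosion, the weighted law approaches the profile $2\ell_n^{-2}\ee^{2x/\ell_n}$. The error in one step can then be computed, and $\ell_{n+1}\approx\ell_n-1+\kappa/\ell_n$. Summing over $n$ produces $\kappa\log T$.

\section{Preliminaries}
\label{s:prel}

Until Section \ref{s:precise}, constants $C$ depend only on the law of $\nu$, and on the parameters shown as subscripts. We write $\|w\|$ for the total mass of $w$, and $w(j)$ for $w(\{j\})$. The shift $\theta$ is defined by $\theta w(E):=w(E+1)$ for $E\subset(0,\infty)$.

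\subsection{Weighted laws and killing}

Clearly $F(X_n)=m^nF(X_0)$. If $X'\le X$, then $0\le F(X)-F(X')\le\e(X-X')$. Since $\e[(X_{n+1}-y)^+]\ge m\,\e[(X_n-y-1)^+]$ for $y\ge0$, \eqref{F} gives
\begin{equation}
 \e[(X_n-k)^+]\le m^nF(X_0)+\frac{m^{-k}}{m-1},\qquad n,k=0,1,\ldots
 \label{tail}
\end{equation}

Let $h(s):=\e(s^\nu)$. Suppose that $X$ has weighted law $w$, and let $q:=\p(X>0)=\gamma^{-1}\int m^{-x}w(\mathrm dx)$. Decomposing according to the number of non-zero terms, we see that one step of the recursion turns $w$ into
\begin{equation}
 \theta\sum_{k\ge1}b_k\,w^{*k},\qquad b_k:=\frac{h^{(k)}(1-q)}{m\,k!\,\gamma^{k-1}}.
 \label{rec}
\end{equation}
We have
\begin{equation}
 b_1=1-2\gamma q+O(q^2),\qquad b_2=1+O(q),\qquad b_3=\beta+O(q).
 \label{b}
\end{equation}
By \eqref{nu}, there is $B\ge1$ such that, whatever $q$,
$$
 0\le b_k\le B^k\quad(k\ge1),\qquad b_1\le1,\quad b_2\le1 .
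$$
We call any such sequence {\it admissible}. We fix $\eta_0>0$, small in terms of $B$.

Suppose that $w_{n+1}\le\theta\sum_kb_{k,n}w_n^{*k}$ with admissible coefficients. As long as $\|w_n\|\le\eta_0$,
\begin{gather}
 \|w_{n+1}\|\le\|w_n\|+C\|w_n\|^2, \label{mass}\\
 \sum_{k=n}^{n'}\int m^{-x}w_k(\mathrm dx)\le C\|w_n\|+C\sum_{k=n}^{n'}\|w_k\|^2. \label{flux}
\end{gather}
For \eqref{flux}, let $f(x):=1-m^{-\lceil x\rceil}$, and sum the inequalities
$$
 \int f\d w_{k+1}\le\int f\d w_k-(1-\tfrac1m)\int m^{-x}w_k(\mathrm dx)+C\|w_k\|^2 .
$$

Given levels $H_n\ge0$, the {\it killed system} $(X_n')$ starts from $X_0{\bf1}_{\{X_0\le H_0\}}$ and obeys the same recursion, except that at generation $n$ any value above $H_n$ is replaced by $0$. We write $w_n$ for its weighted law and $q_n:=\p(X_n'>0)$. Thus $w_{n+1}$ is the restriction to $(0,H_{n+1}]$ of \eqref{rec}, taken with $w=w_n$ and $q=q_n$.

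\begin{lemma}
\label{l:kill}
If $\|w_k\|\le\eta_0$ for all $k<n$, then
$$
 \frac{F(X_n')}{m^n}\le F(X_0)\le\frac{H_n}{m^n}+\e(X_0;\,X_0>H_0)+C\sum_{k=1}^n(1+H_k)\,m^{-k-H_k}.
$$
\end{lemma}

\begin{proof}
Let $Z_k$ be the value at generation $k\ge1$ before killing. Then
$$
 F(X_k')\le F(Z_k)=mF(X_{k-1}')\le F(X_k')+\e(Z_k;\,Z_k>H_k).
$$
The weighted law of $Z_k$ has mass at most $1$, so the last expectation is at most $C(1+H_k)m^{-H_k}$. Iterate, and use $F(X_n')\le H_n$.
\end{proof}

\subsection{The operators}

Bounding the row integrals of the kernels gives
\begin{equation}
 \|\K_x\|\le2x,\qquad\|\K_x-\K_y\|\le3|x-y| .
 \label{K}
\end{equation}
On $L^2(0,\frac L2)$, the value of $\langle1,\K_x1\rangle/\langle1,1\rangle$ is $2x(1-\frac{3x}{2L})$ for $x\le\frac L2$, and $\frac{(L-x)^2}L$ for $\frac L2\le x\le L$. For $x\ge L$, $\K_x=0$. Hence
\begin{equation}
 2\int_{(0,L]}x\Big(1-\frac xL\Big)^3w(\mathrm dx)\le\Lambda_L(w)\le2\int_{(0,L]}x\,w(\mathrm dx).
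 \label{moment}
\end{equation}
A dilation identifies $\K_x$ on $L^2(0,\frac{\tau L}2)$ with $\tau\K_{x/\tau}$ on $L^2(0,\frac L2)$. So by \eqref{K}, for $\tau\ge1$,
\begin{equation}
 \Lambda_L(w)\le\Lambda_{\tau L}(w)\le\Lambda_L(w)+5(\tau-1)\int_{(0,\tau L]}x\,w(\mathrm dx).
 \label{dil}
\end{equation}

We now discretise. For a measure $w$ on $[0,\infty)$ and integers $s,t\ge0$ of the same parity, let
$$
 A_w(s,t):=w(\{x:\ |s-t|\le2\lceil x\rceil\le s+t\}).
$$
In particular $A_{\delta_0}$ is the identity. For an integer $L\ge1$, let $\lambda_L(w)$ be the norm of this matrix restricted to $I_L:=\{L,L-2,\ldots\}\cap[0,L]$. It is monotone, subadditive and homogeneous in $w$, and depends only on $w|_{[0,L]}$. We have $\|A_{\delta_{j+1}}-A_{\delta_j}\|\le3$ and $\|A_{\delta_1}\|\le3$. Also $A_{\theta w}(s,t)\le A_w(s+1,t+1)$, so $\lambda_{L-1}(\theta w)\le\lambda_L(w)$.

We shall need real lengths as well. Choose a parity. Let $\A_w$ be the operator whose kernel equals $A_w(s,t)$ on the cell $(\frac s2-1,\frac s2]\times(\frac t2-1,\frac t2]$, for $s,t\ge0$ of this parity, and vanishes elsewhere. For real $\ell\ge1$, let $\lambda_\ell(w)$ be its norm on $L^2(-1,\frac\ell2)$. This agrees with the previous definition when $\ell$ is an integer of the chosen parity. By convention, the parity is switched at each step of the recursion.

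The kernel of $\K_x$ vanishes when one variable is negative. It differs from that of $\A_{\delta_x}$ only where $|s-t|$ or $s+t$ is within distance $3$ of $x$. So for integer $L$ and $w$ on $(0,\infty)$,
\begin{equation}
 |\lambda_L(w)-\Lambda_L(w)|\le C\,w((0,L]).
 \label{disc}
\end{equation}

\begin{lemma}
\label{l:exact}
Let $w$ be a measure on $\{1,2,\ldots\}$ with finite atoms, and let $\widetilde w:=w(1)\delta_0+\theta\sum_{k\ge1}w^{*k}$. For real $\ell\ge2$, we have $\lambda_\ell(w)=1$ if and only if $\lambda_{\ell-1}(\widetilde w)=1$.
\end{lemma}

\begin{proof}
We work with formal power series. Put
$$
 {\mathcal L}[M]:=\frac{M(x)-M(y)}{(x-y)(1-xy)} .
$$
The coefficient of $x^sy^t$ in ${\mathcal L}[x^{2j+1}]$ is $A_{\delta_j}(s,t)$ if $s$ and $t$ have the same parity, and $0$ otherwise. So if $W(x):=\sum_jw(j)x^{2j}$ and $M(x):=x(1-W(x))$, then ${\mathcal L}[M]$ is the generating function of $I-A_w$.

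Define $\widetilde W$ and $\widetilde M$ in the same way from $\widetilde w$. Then $\widetilde W=x^{-2}W/(1-W)$, which means that $1/M=x+x^{-1}-\widetilde M$. Subtracting this identity at $x$ from the same identity at $y$ gives
$$
 \frac{{\mathcal L}[M]}{(1-W(x))(1-W(y))}=1+xy\,{\mathcal L}[\widetilde M].
$$
Multiplication by $1/(1-W)$ is a lower triangular matrix with unit diagonal, and it preserves parity. Hence $I-A_w$ on $I_L$ is congruent to $I-A_{\widetilde w}$ on $I_{L-1}$, with an additional $1\times1$ block equal to $1$ if $L$ is even. The congruence fixes the projection $E$ onto the last coordinate.

Take for $L$ the least integer of the chosen parity with $L\ge\ell$. The last cell then has length $\sigma:=1-\frac{L-\ell}2\in(0,1]$. We have $\lambda_\ell(w)=1$ if and only if $I-A_w+(\frac1\sigma-1)E$ is positive semi-definite and singular on $I_L$. This property is preserved by the congruence.
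\end{proof}

\begin{lemma}
\label{l:step}
Let $L\ge2$ be an integer, and let $w$ be a measure on $(0,\infty)$ with $w((0,L])\le\eta_0$. Let $w':=\theta\sum_kb_kw^{*k}$ with admissible coefficients, and $e:=w^{*2}((0,L])$.

{\rm(i)} If $\lambda_L(w)\le1$, then $\lambda_{L-1}(w')\le\lambda_L(w)+Ce$.

{\rm(ii)} If $\lambda_L(w)\ge a$ with $a\in[1,2]$, then
$$
 \lambda_{L-1}(w')\ge a-C\,[\,e+w((0,1])+(1-b_1)+(1-b_2)\,].
$$
\end{lemma}

\begin{proof}
First replace $w$ by its image under $x\mapsto\lceil x\rceil$. This changes neither $\lambda_L(w)$ nor $w((0,1])$, and does not increase $e$. The integers $\lceil x_1+\cdots+x_k\rceil$ and $\lceil x_1\rceil+\cdots+\lceil x_k\rceil$ differ by at most $k-1$, and both exceed $L$ if the first does. So $\lambda_{L-1}(w')$ changes by at most $\sum_{k\ge2}3kB^k\eta_0^{k-2}e\le Ce$. We may thus assume that $w$ is carried by the integers.

Coefficient by coefficient,
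$$
 {\mathcal L}[x^{2i+2j+1}]\le x^{2i}{\mathcal L}[x^{2j+1}]+y^{2j}{\mathcal L}[x^{2i+1}].
$$
On $I_L$, multiplication by $x^{2i}$ has norm at most $1$, and vanishes if $2i>L$. Therefore
$$
 \lambda_L(v*w)\le v([1,\tfrac L2])\,\lambda_L(w)+w([1,\tfrac L2])\,\lambda_L(v).
$$
By induction, $\lambda_L(w^{*k})\le k\,w([1,\frac L2])^{k-1}\lambda_L(w)$. Since $w([1,\frac L2])^2\le e$, we obtain
\begin{equation}
 \lambda_{L-1}\Big(\theta\sum_{k\ge3}B^kw^{*k}\Big)\le Ce\,\lambda_L(w).
 \label{cubic}
\end{equation}

Let $\lambda:=\lambda_L(w)$, which we may assume positive, and $v:=w/\lambda$. By Lemma \ref{l:exact}, $\lambda_{L-1}(\widetilde v)=1$. In case (i), $\theta(w+w^{*2})\le\lambda\widetilde v$, and \eqref{cubic} concludes. In case (ii), $v\le w$, so \eqref{cubic} applied to $v$ gives $\lambda_{L-1}(\theta(v+v^{*2}))\ge1-w(1)-Ce$. It remains to note that $w'\ge a\min\{b_1,b_2\}\,\theta(v+v^{*2})$.
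\end{proof}

\section{Proof of Theorem \ref{t:general}: upper bound}
\label{s:ub}

The next lemma allows arbitrary admissible coefficients. This will matter in the lower bound.

\begin{lemma}
\label{l:sub}
Let $\delta\in(0,1)$. There is $\zeta_1=\zeta_1(\delta)>0$ with the following property. Let $H$ and $L$ be integers with $1\le H\le(1-\delta)L$. For $0\le n\le H$, let $w_n$ be a measure on $(0,H-n]$, with $w_{n+1}\le\theta\sum_kb_{k,n}w_n^{*k}$ for admissible coefficients. If $\|w_0\|\le\zeta_1$ and $\Lambda_L(w_0)\le1-\delta$, then for all $n$,
$$
 \|w_n\|+\sum_{k\ge n}\int m^{-x}w_k(\mathrm dx)\le C_\delta\min\Big\{\|w_0\|,\ \frac1{n+1}\Big\}.
$$
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}
 \|w_n\|\le\zeta_1^{1/2},\qquad\lambda_{L-n}(w_n)\le1-\tfrac34\delta .
 \label{ind}
\end{equation}
For $n=0$, this follows from \eqref{disc}. Assume it up to time $n<H$. Put $\xi:=\frac3{\delta L}$ and
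$$
 a_k:=\int\ee^{-\xi x}w_k(\mathrm dx),\qquad M_k:=\int x\,\ee^{-\xi x}w_k(\mathrm dx).
$$
For $x\le H-k$, we have $(1-\frac x{L-k})^3\ge\exp(-\frac{3x}{L-k-x})\ge\ee^{-\xi x}$. So \eqref{moment}, \eqref{disc} and \eqref{ind} give $2M_k\le1-\frac\delta2$ for $k\le n$. Consequently, if $\zeta_1$ is small,
$$
 M_{k+1}+a_{k+1}\le\ee^\xi M_k(1+2a_k+Ca_k^2)\le\ee^\xi\Big(M_k+a_k-\frac\delta4a_k\Big).
$$
Since $M_0+a_0\le1$, we get $\sum_{k\le n}\ee^{-\xi k}a_k\le\frac4\delta$. As $\ee^{-\xi k}a_k\ge\ee^{-3/\delta}\|w_k\|$, this yields $\sum_{k\le n}\|w_k\|\le C_\delta$.

By \eqref{mass}, it follows that $\|w_j\|\le C_\delta\|w_k\|$ for $k\le j\le n+1$. In particular, $\|w_{n+1}\|\le C_\delta\zeta_1$ and $\sum_{k\le n}\|w_k\|^2\le C_\delta\zeta_1$. Lemma \ref{l:step}(i) then gives $\lambda_{L-n-1}(w_{n+1})\le1-\delta+C_\delta\zeta_1$. For small $\zeta_1$, the induction is complete.

We have shown that $\sum_k\|w_k\|\le C_\delta$, and that $\|w_n\|\le C_\delta\|w_k\|$ for $k\le n$. These two facts give the stated bound on $\|w_n\|$, as well as $\sum_{k\ge n}\|w_k\|^2\le C_\delta\|w_n\|$. We conclude by \eqref{flux}.
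\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}(i)]
Let $H:=\lceil(1-\frac\eps2)L\rceil$ and $\delta:=\frac\eps3$, so that $H\le(1-\delta)\lfloor L\rfloor$ if $\zeta$ is small. Consider the killed system with $H_n=H-n$. By \eqref{moment}, $\int x\d w_0\le C_\eps$. Splitting at $\frac1\zeta$ gives $\|w_0\|\le C_\eps\zeta$. For small $\zeta$, Lemma \ref{l:sub} applies and shows that $\|w_n\|\le\eta_0$ for all $n\le H$. By Lemma \ref{l:kill} with $n=H$,
$$
 F(X_0)\le CH^2m^{-H}+\e(X_0;\,X_0>H).
$$
The first term is at most $m^{-(1-\eps)L}$ for large $L$. For the second, use $x\le\frac2\eps(x-(1-\eps)L)$ for $x>H$.
\end{proof}

To deduce the upper bound in Theorem \ref{t:general}, take $w=\gamma p\mu$. As $p\downarrow0$, the mass of $w$ on any bounded interval tends to $0$, and $N(p)\to\infty$. By \eqref{dil}, $L\mapsto\Lambda_L(\mu)$ is continuous and non-decreasing. Hence $\Lambda_L(w)\le\frac1{1+\eps}\le1-\frac\eps2$ for every finite $L\le N((1+\eps)p)$. Apply Proposition \ref{p:main}(i) with $\frac\eps2$, and let $L$ increase to $N((1+\eps)p)$.\qed

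\section{Proof of Theorem \ref{t:general}: lower bound}
\label{s:lb}

\subsection{First step: The time spent away from zero}

\begin{lemma}
\label{l:J}
Let $H\ge1$ be an integer. Consider the killed system with $H_n=H-n$, and let $J:=\sum_{n<H}q_n$. There is $\eta_1>0$, depending only on the law of $\nu$, such that $J\le\eta_1$ implies $\Lambda_H(w_0)\le1+CJ$.
\end{lemma}

\begin{proof}
Let $V_n:=w_n((0,1])\le\gamma mq_n$ and $e_n:=w_n^{*2}((0,H-n])$. Keeping the terms $k=1,2$ in \eqref{rec}, and using \eqref{b}, we get
$$
 \|w_{n+1}\|\ge(1-Cq_n)\,(\|w_n\|-V_n+e_n-V_n^2).
$$
Thus $\|w_n\|+e_n\le(1+Cq_n)\|w_{n+1}\|+Cq_n$. Working backwards from $w_H=0$, we find $\max_n\|w_n\|\le CJ$, and then $\sum_ne_n\le CJ$. So the errors in Lemma \ref{l:step}(ii) add up to at most $CJ$.

If we had $\lambda_H(w_0)\ge1+C'J$ with $C'$ large, that lemma would give $\lambda_1(w_{H-1})\ge1$. But $\lambda_1(w_{H-1})=V_{H-1}<1$. We conclude by \eqref{disc}.
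\end{proof}

\subsection{Second step: Counting the contributing leaves}

\begin{proof}[Proof of Proposition \ref{p:main}(ii)]
Let $H:=\lceil(1+\frac\eps2)L\rceil$. Decreasing $X_0$ if necessary, we may assume that $w$ is carried by $(0,L]$ and that $\Lambda_H(w)=1+\eps$. By \eqref{moment},
$$
 \int x\d w\le C_\eps,\qquad\hbox{hence}\qquad\sigma:=\|w\|\le C_\eps\zeta .
$$
Define $a>0$ by $m^a=1+\frac\eps4$, and let $\rho:=m^{-a/4}<1$. By \eqref{K}, the weighted law $w^-$ of $(X_0-a)^+$ satisfies, for small $\zeta$,
$$
 \Lambda_H(w^-)\ge m^{-a}(1+\eps-3a\sigma)\ge1+\tfrac\eps2 .
$$

For $t\in[0,1]$, let $X_0'$ be $(X_0-a)^+$ multiplied by an independent Bernoulli variable of mean $t$. Run the killed system from $X_0'$, with $H_n=H-n$. The quantity $J=J(t)$ of Lemma \ref{l:J} is continuous in $t$, and $J(0)=0$. Fix $\eta>0$, small in terms of $\eps$. By Lemma \ref{l:J}, $J(1)>\eta$. We choose $t$ such that $J(t)=\eta$. The same lemma then gives $\Lambda_H(w_0)\le1+C\eta$.

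Fix $\delta>0$, also small in terms of $\eps$, and let $L':=\lceil H/(1-\delta)\rceil$. By \eqref{dil}, for small $\zeta$,
\begin{equation}
 \Lambda_{L'}(\rho w_0)\le\rho\,(1+C\eta+C_\eps\delta)\le1-\delta .
 \label{thin}
\end{equation}

Construct $(X_n)$ and $(X_n')$ on the same tree. Count the non-zero leaves that contribute to $X_n'$ by
$$
 R_0:={\bf1}_{\{X_0'>0\}},\qquad
 R_{n+1}:={\bf1}_{\{X_{n+1}'>0\}}\,(R_{n,1}+\cdots+R_{n,\nu}).
$$
By induction, $X_n\ge X_n'+aR_n$. Since $R_n=0$ when $X_n'=0$, the measures $v_n(\mathrm dx):=\gamma m^x\,\e(\rho^{R_n};\,X_n'\in\mathrm dx)$ on $(0,\infty)$ obey the same recursion as $w_n$, with the same coefficients. They start from $v_0=\rho w_0$. By \eqref{thin} and Lemma \ref{l:sub},
$$
 \sum_{n\ge2^i-1}\e(\rho^{R_n};\,X_n'>0)\le C_\eps\sigma_i,\qquad
 \sigma_i:=\min\{\sigma,2^{-i}\},\quad i\ge0.
$$

Let $2^i\le n+1<2^{i+1}$, and define $r>0$ by $m^{-ar}=\sigma_i^2$, so that $\rho^{-r}=\sigma_i^{-1/2}$. By \eqref{tail},
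$$
 \p(R_n>r)\le\p(X_n\ge ar)\le m^nF(X_0)+C\sigma_i^2 .
$$
Therefore
$$
 q_n\le\sigma_i^{-1/2}\,\e(\rho^{R_n};\,X_n'>0)+C\sigma_i^2+m^nF(X_0).
$$
We sum over $n<H$, using $2^i\sigma_i^2\le\sigma_i$ and $\sigma_i^{1/2}\le\sigma^{1/4}2^{-i/4}$:
$$
 \eta\le C_\eps\sigma^{1/4}+\frac{m^H}{m-1}\,F(X_0).
$$
For small $\zeta$, this gives $F(X_0)\ge\frac{(m-1)\eta}2m^{-H}\ge m^{-(1+\eps)L}$.
\end{proof}

For the lower bound in Theorem \ref{t:general}, we may assume that $L:=N((1-\eps)p)$ is finite. Then $\Lambda_L(\gamma p\mu)=\frac1{1-\eps}\ge1+\eps$, so $F_\infty(p)\ge m^{-(1+\eps)L}$ for small $p$. By \eqref{tail} with $n=0$ and $k=\lfloor(1+\eps)L\rfloor$, the other term of $\Phi_p((1+\eps)L)$ is at most $CF_\infty(p)$.\qed

\begin{proof}[Proof of Corollary \ref{c:main}]
By \eqref{moment}, for any $\tau\in(0,1)$,
\begin{equation}
 2(1-\tau)^3\,U(\tau L)\le\Lambda_L(\mu)\le2U(L).
 \label{U}
\end{equation}
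So $N(p)=\infty$ for small $p$ if $U$ is bounded, and $N(p)<\infty$ for all $p$ otherwise. This proves (i).

In the other cases $U$ grows at most polynomially, so $\Phi_p(x)=m^{-x+o(x)}$ uniformly in $p$, and it suffices to estimate $N(p)$. Under \eqref{hyp}, integration by parts gives $U(x)\asymp x^{\alpha+2}$, and (ii) follows from \eqref{U}. In (iv), \eqref{U} gives $\Lambda_L(\mu)\sim2c_0\log L$.

For (iii), by dilation, $\Lambda_L(\mu)$ is the norm of $\int_0^1x^{-1}\K_x\d U(Lx)$ on $L^2(0,\frac12)$. The measures $L^{-\alpha-2}\mathrm dU(Lx)$ converge weakly on $[0,1]$ to $c_0x^{\alpha+1}\mathrm dx$, which has no atom at $0$. By \eqref{K}, $x\mapsto x^{-1}\K_x$ is bounded and norm-continuous on $(0,1]$. Hence $\Lambda_L(\mu)\sim c_0\Theta_\alpha L^{\alpha+2}$, and $N(p)\sim(\gamma c_0\Theta_\alpha p)^{-\chi}$.
\end{proof}

\section{Proof of Theorem \ref{t:precise}}
\label{s:precise}

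Constants may now depend on the law of $Y_0$, and $p$ is small. Note that $p\asymp T^{-\alpha-2}$. Put ${\mathcal E}:=pT\sum_{k\le T}k^\alpha$, so that $\frac1C\le{\mathcal E}=o(T)$. We run a killed system whose levels are chosen as we go. At generation $n$, $\lambda_\ell$ is taken with the parity of $n$.

\subsection{First step: The initial generations}

Let $n_0:=\lfloor\eps_0T\rfloor$, and $H_n:=\lfloor5T\rfloor-n$ for $n\le n_0$.

\begin{lemma}
\label{l:early}
If the constant $\eps_0\in(0,\frac12)$ is small enough, then
$$
 w_{n_0}(j)\asymp T^{-2},\qquad|w_{n_0}(j+1)-w_{n_0}(j)|\le CT^{-3},\qquad1\le j\le4T .
$$
Moreover, there is $\ell_{n_0}=T-n_0+O({\mathcal E})$ such that $\lambda_{\ell_{n_0}}(w_{n_0})=1$.
\end{lemma}

\begin{proof}
Fix $a\in(1,2)$ with $a\ge-\alpha$. Let $\omega(x):=T^{a-2}x^{-a}$ and $\Omega_n:=(n+1)\,\omega(n+1)$. For a sequence $f$ on $\{1,\ldots,H_n\}$, let $[f]_n$ be the least constant such that, throughout this range,
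$$
 |f(j)|\le[f]_n\,\omega(n+j),\qquad|f(j+1)-f(j)|\le[f]_n\,\frac{\omega(n+j)}{n+j}.
$$
Then $[w_0]_0\le C$ and $[\theta f]_{n+1}\le[f]_n$. We claim that $[f*g]_n\le C\Omega_n[f]_n[g]_n$. Write
$$
 f*g(j)=\sum_{1\le i\le j/2}f(i)g(j-i)+\sum_{1\le i<j/2}g(i)f(j-i),
$$
and note that $\sum_{i\ge1}\omega(n+i)\le C\Omega_n$. This bounds $f*g(j)$. When $j$ increases by one, the increment falls on the factor with the larger index, apart from one new term. That term is at most $C[f]_n[g]_n\,\omega(n+j)^2$, and $\omega(n+j)\le\Omega_n/(n+j)$. The claim follows.

By \eqref{rec}, $[w_{n+1}]_{n+1}\le[w_n]_n+C\Omega_n[w_n]_n^2$ as long as $\Omega_n[w_n]_n$ is small. Now $\Omega_n\le T^{a-2}\to0$ and $\sum_{n<n_0}\Omega_n\le C\eps_0^{2-a}$. So for small $\eps_0$, $[w_n]_n\le C$ up to time $n_0$. This gives the two upper bounds.

It also gives $\sum_{n<n_0}\|w_n\|\le C$. By \eqref{mass} and \eqref{flux},
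\begin{equation}
 \max_{n\le n_0}\|w_n\|+\sum_{n<n_0}(\|w_n\|^2+q_n)\le C\|w_0\|\le C{\mathcal E}/T .
 \label{err}
\end{equation}
Keeping only $k=1$ in \eqref{rec}, we get $w_{n_0}(j)\ge\frac12w_0(j+n_0)\ge\frac1CT^{-2}$.

By \eqref{K}, we have $\|m^j\p(Y_0=j)\K_j-c_0\int_{j-1}^jx^\alpha\K_x\d x\|\le Cj^\alpha$. Together with \eqref{disc}, this gives
$$
 \lambda_L(w_0)=(L/T)^{\alpha+2}+O({\mathcal E}/T)
$$
for integers $L\in[\frac T2,2T]$. Take even integers $L^\pm$ within distance $2$ of $T\pm C'{\mathcal E}$, with $C'$ large. By Lemma \ref{l:step} and \eqref{err},
$$
 \lambda_{L^--n}(w_n)<1<\lambda_{L^+-n}(w_n),\qquad n\le n_0 .
$$
The existence of $\ell_{n_0}$ follows by continuity in $\ell$.
\end{proof}

\subsection{Second step: The exponential profile}

We now lower $H_{n_0}$ to $2\ell_{n_0}$. For $n>n_0$, we shall define $\ell_n$ inductively and take $H_n:=2\ell_n$. We stop at the first time $n_*$ at which $\ell_n\le\ell_*$. Here $\ell_*$ is a large constant, and the constants in Lemmas \ref{l:profile} and \ref{l:kappa} do not depend on it. Write
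$$
 \delta_n:=\frac{\ell_n}T+\frac1{\ell_n}.
$$

\begin{lemma}
\label{l:profile}
If $\ell_*$ is large enough, the $\ell_n$ can be chosen so that $\lambda_{\ell_n}(w_n)=1$ for $n_0\le n\le n_*$, and
\begin{equation}
 |\ell_{n+1}-\ell_n+1|\le C/\ell_n\le\tfrac14,\qquad n_0\le n<n_* .
 \label{crude}
\end{equation}
Moreover, for $n_0\le n\le n_*$ and $1\le j\le2\ell_n$, we have $w_n(j)\asymp\ell_n^{-2}$ and
\begin{equation}
 w_n(j)=\frac2{\ell_n^2}\,\ee^{2j/\ell_n}+O\Big(\frac{\delta_n}{\ell_n^2}\Big).
 \label{profile}
\end{equation}
\end{lemma}

\begin{proof}
Let $V_n:=w_n(1)$ and $g_n:=\sum_{n_0\le k<n}V_k$. We carry through the induction the inequality
\begin{equation}
 |w_n(j+1)-(1+g_n)w_n(j)|\le d_n\,w_n(j),\qquad1\le j\le2\ell_n-1,
 \label{ratio}
\end{equation}
with $d_n\ell_n\le\Gamma$. By Lemma \ref{l:early}, it holds at time $n_0$ with $d_{n_0}=C/T$. We set $\Gamma:=1+d_{n_0}\ell_{n_0}$, which is bounded. Assume that the construction has been done up to time $n$, and drop the index $n$.

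\smallskip

{\it Size of $w$.} By \eqref{ratio}, $w(j)\ge V/C$ for $j\le2\ell$. For the counting measure, $\lambda_\ell$ is of order $\ell^2$. So $\lambda_\ell(w)=1$ forces $V\le C\ell^{-2}$. The same bound holds at earlier times, so $g\le C/\ell$ by \eqref{crude}. Then \eqref{ratio} gives $w(j)\le CV$, which in turn forces $V\ge\ell^{-2}/C$. Thus $w(j)\asymp\ell^{-2}$ for $1\le j\le2\ell$, and
\begin{equation}
 q\le C\ell^{-2},\qquad w^{*k}(j)\le C\ell^{-2}(C/\ell)^{k-1}.
 \label{size}
\end{equation}

{\it Choice of $\ell_{n+1}$.} Let $w'$ be the measure \eqref{rec}, before killing. Then $w'(j)\asymp\ell^{-2}$ for $1\le j\le2\ell-1$. With $\widetilde w$ as in Lemma \ref{l:exact}, we have $\lambda_{\ell-1}(\widetilde w)=1$. By \eqref{b} and \eqref{size},
\begin{equation}
 w'-\widetilde w=-V\delta_0+\theta\big[(b_1-1)w+(b_3-1)w^{*3}\big]+O(\ell^{-5}),
 \label{diff}
\end{equation}
the error being pointwise. The bracket is $O(\ell^{-4})$ pointwise. So the operators $\A_{w'}$ and $\A_{\widetilde w}$ differ by $O(\ell^{-2})$ in norm, and $\lambda_{\ell-1}(w')=1+O(\ell^{-2})$.

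For $y\in[\ell-2,\ell]$, let $\phi_y$ be the normalised non-negative eigenfunction of $\A_{w'}$ for the eigenvalue $\lambda_y(w')$. This eigenvalue is simple, by the Perron--Frobenius theorem. It is the top eigenvalue of $D^{1/2}A_{w'}D^{1/2}$, where $D$ is the diagonal matrix of the cell lengths. Only the last length depends on $y$, and differentiation gives
\begin{equation}
 \frac{\mathrm d}{\mathrm dy}\log\lambda_y(w')=\frac12\,\phi_y\Big(\frac y2\Big)^2,
 \label{had}
\end{equation}
except at the points where a new cell appears. Now $A_{w'}(s,t)\asymp\ell^{-2}(1+\min\{s,t\})$ for $(s,t)\ne(0,0)$, and $A_{w'}(0,0)=0$. So the last row dominates every other row up to a constant factor. Hence $\phi_y(\frac y2)\ge\frac1C\max\phi_y\ge\frac1C\ell^{-1/2}$, and \eqref{had} is at least $\frac1{C\ell}$. There is therefore $\ell_{n+1}$ satisfying \eqref{crude} and $\lambda_{\ell_{n+1}}(w')=1$. Killing at $2\ell_{n+1}$ does not affect this equality.

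\smallskip

{\it Propagation of \eqref{ratio}.} Write $w'=\theta u$, where $u:=w*G$ and $G:=\sum_{k\ge1}b_kw^{*(k-1)}$. For $1\le j\le2\ell-1$,
$$
 u(j+1)-(1+g)u(j)=\sum_{i=0}^{j-1}G(i)\big[w(j+1-i)-(1+g)w(j-i)\big]+V\,G(j).
$$
By \eqref{b} and \eqref{size}, both $G(j)$ and $u(j)$ equal $w(j)(1+O(\frac1\ell))$. Hence
$$
 |u(j+1)-(1+g+V)u(j)|\le(d+C\ell^{-3})\,u(j).
$$
Since $2\ell_{n+1}\le2\ell-1$, \eqref{ratio} holds at time $n+1$ with $d_{n+1}:=d_n+C\ell_n^{-3}$. By \eqref{crude}, $d_{n+1}\le d_{n_0}+C\ell_{n+1}^{-2}$. So $d_{n+1}\ell_{n+1}\le\Gamma$ if $\ell_*$ is large, and the induction is complete. We have also shown that $d_n\le C\delta_n/\ell_n$.

\smallskip

{\it The profile.} We have $V_{n+1}=b_1w(2)+b_2V^2=V+gV+O(\delta\ell^{-3})$ and $g_{n+1}=g+V$. So the increments of $V_n-\frac12g_n^2$ are $O(\delta_n\ell_n^{-3})$. Its initial value is $O(T^{-2})$. Summing with the help of \eqref{crude}, we get $V=\frac12g^2+O(\delta\ell^{-2})$. Let $z:=g\ell/2$, which is bounded. Then \eqref{ratio} gives
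$$
 w(j)=\frac{2z^2}{\ell^2}\,\ee^{2zj/\ell}+O(\delta\ell^{-2}),\qquad1\le j\le2\ell .
$$
Rescale space by the factor $\ell/2$. The kernel of $\A_w$ is then uniformly within $O(\delta)$ of that of
$$
 \K^{(z)}:=\frac{z^2}2\int_0^2\ee^{zx}\K_x\d x\qquad\hbox{on }L^2(0,1),
$$
extended by zero to negative arguments. So $\|\K^{(z)}\|=1+O(\delta)$.

The kernel of $\K^{(1)}$ is $\frac12(\ee^{s+t}-\ee^{|s-t|})$, and
$$
 \int_0^1(\ee^{s+t}-\ee^{|s-t|})\,t\d t=\ee^s-(\ee^s-1-s)-(1-s)=2s .
$$
Thus $\phi(s):=\sqrt3\,s$ is a positive normalised eigenfunction with eigenvalue $1$. The kernel being continuous and a.e.\ positive, $1$ is the top eigenvalue, and it is simple and isolated. Since $\|\K^{(z)}\|/z^2$ is non-decreasing in $z$, we get $|z^2-1|\le|\,\|\K^{(z)}\|-1|=O(\delta)$. This proves \eqref{profile}.
\end{proof}

\subsection{Third step: The logarithmic delay}

\begin{lemma}
\label{l:kappa}
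For $n_0\le n<n_*$, we have $\ell_{n+1}=\ell_n-1+\frac\kappa{\ell_n}+O(\frac{\delta_n}{\ell_n})$.
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. By \eqref{crude}, we may assume that $\delta$ is small. Consider $\A_{w'}$ at a length $y\in[\ell-2,\ell]$, and $\A_{\widetilde w}$ at the length $y=\ell-1$. After rescaling by $y/2$, both are within $O(\delta)$ of $\K^{(1)}$ in norm. The top eigenvalue of $\K^{(1)}$ is simple and isolated, so their normalised top eigenfunctions are within $O(\delta)$ of $\phi$ in $L^2$. For $w'$ the kernels are uniformly close, so the eigenvalue equation makes this approximation uniform. As $\phi(1)^2=3$, \eqref{had} becomes
\begin{equation}
 \frac{\mathrm d}{\mathrm dy}\log\lambda_y(w')=\frac{3+O(\delta)}\ell .
 \label{three}
\end{equation}

By \eqref{profile}, up to errors $O(\delta\ell^{-2})$, we have $V=\frac2{\ell^2}$ and $\gamma q=\frac2{(m-1)\ell^2}$. Also $w^{*3}(j)=4j^2\ell^{-6}\ee^{2j/\ell}+O(\delta\ell^{-4})$. So \eqref{b} and \eqref{diff} give, for $1\le j\le\ell+2$,
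$$
 (w'-\widetilde w)(j)=-\frac2{\ell^2}\Big[\frac2{m-1}+(1-\beta)\frac{j^2}{\ell^2}\Big]\,\frac2{\ell^2}\,\ee^{2j/\ell}+O(\delta\ell^{-4}).
$$
By the variational principle, $\lambda_{\ell-1}(w')-\lambda_{\ell-1}(\widetilde w)$ lies between the two values of $\langle\psi,(\A_{w'}-\A_{\widetilde w})\psi\rangle$ obtained by taking for $\psi$ either top eigenfunction. The operator $\A_{\delta_0}$ acts on these step functions as the identity, except on the last cell, where $\psi^2$ has mass $O(\delta)$. Hence, with $Q(x):=\langle\phi,\K_x\phi\rangle$,
$$
 \lambda_{\ell-1}(w')=1-\frac2{\ell^2}\Big\{1+\int_0^2\Big[\frac2{m-1}+(1-\beta)\frac{x^2}4\Big]\frac{\ee^x}2\,Q(x)\d x\Big\}+O\Big(\frac\delta{\ell^2}\Big).
$$
In the variables $r=s+t$ and $b=|s-t|$,
$$
 Q(x)=\frac34\int_0^{\min\{x,2-x\}}\!\!\int_x^{2-b}(r^2-b^2)\d r\d b=\frac{x^4-12x^2+16x}8 .
$$
It follows that
$$
 \int_0^2\frac{\ee^x}2\,Q(x)\d x=1,\qquad\int_0^2\frac{x^2}4\,\frac{\ee^x}2\,Q(x)\d x=\frac34(\ee^2-7).
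$$
So $\lambda_{\ell-1}(w')=1-3\kappa\ell^{-2}+O(\delta\ell^{-2})$. The lemma follows from \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:precise}]
By Lemma \ref{l:kappa}, the increments of $\ell_n+\kappa\log\ell_n$ are $-1+O(T^{-1}+\ell_n^{-2})$. By \eqref{crude}, these errors have a bounded sum. So for fixed $\ell_*$, Lemma \ref{l:early} gives
$$
 n_*=n_0+\ell_{n_0}+\kappa\log\ell_{n_0}+O(1)=T+\kappa\log T+O({\mathcal E}).
$$
It remains to show that $F_\infty(p)\asymp m^{-n_*}$. We use Lemma \ref{l:kill} with $n=n_*$.

For the upper bound, the terms with $k<n_0$, including the initial one, add up to at most $m^{-5T+o(T)}$. For $n_0\le k\le n_*$, \eqref{crude} gives $n_*-k\le\frac43\ell_k$, hence $k+H_k\ge n_*+\frac23\ell_k$. These terms add up to at most $Cm^{-n_*}$. Finally, $H_{n_*}\le2\ell_*$.

For the lower bound, let $\ell:=\ell_{n_*}\in[\ell_*-2,\ell_*]$. Then $\|w_{n_*}\|\le C/\ell$. By \eqref{moment} and \eqref{profile},
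$$
 \Lambda_{2\ell}(w_{n_*})\ge16\int_0^1y(1-y)^3(1+4y)\d y-C\delta_{n_*}=\frac{28}{15}-C\delta_{n_*}.
$$
We fix $\ell_*$ so large that, for all small $p$, Proposition \ref{p:main}(ii) applies to $X_{n_*}'$ with $\eps=\frac13$ and $L=2\ell$. It gives $F(X_{n_*}')\ge m^{-3\ell_*}$, and so $F_\infty(p)\ge m^{-3\ell_*}m^{-n_*}$.
\end{proof}

\section{Comments and questions}
\label{s:final}

{\bf(a) The assumption on $\nu$ is needed.} Suppose that $m<\infty$, but that $\e(t^\nu)=\infty$ for all $t>1$. For $p>0$ and $1<s<m$, we have $\e(s^{X_1})\ge s^{-1}h(\e(s^{X_0}))=\infty$. On the other hand, \eqref{tail} only requires $m<\infty$, and shows that $F_\infty(p)=0$ would imply $\e(s^{X_1})<\infty$. So $p_c=0$ even when $Y_0$ is bounded. Thus a statement for all $Y_0$, such as Theorem \ref{t:general} or Corollary \ref{c:main}(i), cannot hold without \eqref{nu}.

\medskip

{\bf(b) The range $-2<\alpha\le-1$.} The error term in Theorem \ref{t:precise} comes entirely from the location of $\ell_{n_0}$ in Lemma \ref{l:early}. The rest of the proof is accurate to $O(1)$ for all $\alpha>-2$.

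\begin{problem}
Determine $F_\infty(p)$ up to bounded factors when $-2<\alpha\le-1$.
\end{problem}

{\bf(c) Beyond the integers.} The constant $K$ is the same for lattice and non-lattice laws with the same $c_0$. The computation of $\kappa$, however, uses the lattice, for instance through the sum $\sum_{j\ge1}m^{-j}$ in the value of $q$.

\begin{problem}
Find the prefactor when $Y_0$ has a smooth density. In the setting of Theorem \ref{t:precise} with $\alpha>-1$, does $F_\infty(p)\,m^{T+\kappa\log T}$ converge, or does it oscillate?
\end{problem}

\end{document}
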